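\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{\bf\large Hopf bifurcation in a delayed reaction-diffusion-advection population model far from the principal eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the delayed logistic equation with diffusion and advection in a heterogeneous habitat. The known Hopf bifurcation theorems for this model require a parameter to be close to a principal eigenvalue. We remove this requirement: whenever the positive steady state exists, it undergoes Hopf bifurcation at an infinite sequence of delays and is unstable for all large delays. We find the small diffusion limit of the bifurcation values, and in one space dimension we prove that positive periodic solutions exist for all large delays. We also show that, away from the principal eigenvalue, the steady state can lose its stability and then regain it as the delay increases.
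\end{abstract}

\section{Introduction}

The study of delay induced oscillations around a spatially nonhomogeneous steady state began with Busenberg and Huang \cite{BH}. They considered the diffusive Hutchinson equation
\begin{equation}\label{BH}
u_t=d\Delta u+\la u\,[1-u(x,t-\tau)]
\end{equation}
on an interval with the Dirichlet boundary condition. For $\la$ slightly above the principal eigenvalue, they proved that the delay destabilizes the positive steady state through Hopf bifurcation. In that range the steady state is small and the characteristic equation is a perturbation of a scalar one. Their method has since been applied to general growth rates \cite{SWS09}, mixed density dependence \cite{SWS12} and many other models.

If the habitat is heterogeneous and individuals move along the gradient of the growth rate \cite{BC}, the model becomes
\begin{equation}\label{orig}
u_t=\nabla\cdot[d\nabla u-au\nabla m]+u\,[m(x)-u(x,t-r)],\qquad x\in\Om,\ t>0.
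\end{equation}
Here $\Om\subset\R^N$ ($N\ge1$) is a smooth bounded domain, $d>0$, $a\in\R$ and $r\ge0$. The boundary condition is either the Dirichlet or the no-flux condition. Put $\la=1/d$, $\alpha=a/d$, $\tau=dr$ and $h=e^{\alpha m}$. After a rescaling of time, $v=u/h$ satisfies
\begin{equation}\label{main}
v_t+Lv=\la v\,[m(x)-h(x)v(x,t-\tau)],\qquad Lv:=-h^{-1}\nabla\cdot(h\nabla v),
\end{equation}
with $v=0$ or $\partial_nv=0$ on $\partial\Om$. We treat the two boundary conditions together, and our only standing assumption is
\begin{enumerate}
\item[$\mathbf{(A)}$] $m\in C^2(\overline\Om)$ and $\max_{\overline\Om}m>0$.
\end{enumerate}
Let $\sigma_1<\sigma_2\le\cdots$ be the eigenvalues of $L-\la m$. There is $\la_*\ge0$ such that, for $\la>0$, we have $\sigma_1<0$ if and only if $\la>\la_*$. Exactly for these $\la$, Eq.~\eqref{main} has a positive steady state $u_\la$. It is unique, and it attracts all positive solutions when $\tau=0$ \cite{BC,CC}.

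Chen, Lou and Wei \cite{CLW} proved that, for $0<\la-\la_*\ll1$, Hopf bifurcation occurs at a sequence $\tau_0<\tau_1<\cdots$, and that $u_\la$ is stable for $\tau<\tau_0$ and unstable for $\tau>\tau_0$. Later work covers other advection terms and growth rates \cite{CWZ,LC,SRZ}, again near the principal eigenvalue. For patch models, small dispersal rates have also been treated \cite{CSW,HC}. We know of no result for \eqref{main}, or for the Dirichlet problem \eqref{BH}, that covers all $\la>\la_*$.

In this paper we consider the whole range $\la>\la_*$. Our main result, Theorem \ref{Tmain}, shows that Hopf bifurcation always occurs at a sequence $\tau_n=(\theta_\la+2n\pi)/\nu_\la$, that instability first appears at $\tau_0$, and that $u_\la$ is unstable for all large $\tau$. Theorem \ref{Tsmall} shows that $\la\tau_0\to\pi/(2\max m)$ as $\la\to\infty$; Chen, Shen and Wei \cite{CSW} proved the analogue for finitely many patches. Theorem \ref{Tglobal} gives positive periodic solutions for all large $\tau$ if $N=1$ or $\sigma_1+\sigma_2>0$. Global continuation was carried out by Su, Wei and Shi \cite{SWS12} for a model with an instantaneous crowding term. No such term is present here, and for $N\ge2$ solutions can even grow exponentially \cite{Fr,Lu}.

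One conclusion of \cite{CLW} does not extend. Theorem \ref{Tswitch} gives an example in which $u_\la$ is stable for some $\tau>\tau_0$. A single stability threshold therefore needs an extra hypothesis, and Theorem \ref{Tmain}(iv) provides an explicit one. We do not determine the direction of the bifurcation for general $\la$, and we do not decide whether \eqref{BH} itself can regain stability.

Section 2 deals with the spectrum and the local bifurcation, Section 3 with the global branches, and Section 4 with the example. We write $Y$ for the complex space $L^2(\Om)$ with inner product $\langle f,g\rangle=\int_\Om h\bar fg\,dx$ and norm $\|\cdot\|$. The operator $L$, with its boundary condition, is self-adjoint in $Y$. The spectral radius is denoted by $\rho$. A Hopf bifurcation at $\tau_*$ with frequency $\nu$ means that there are nonconstant positive periodic solutions converging uniformly to $u_\la$, whose delays tend to $\tau_*$ and whose periods tend to $2\pi/\nu$.

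\section{Stability and Hopf bifurcation}

Fix $\la>\la_*$. The linearization of \eqref{main} at $u_\la$ is $v_t+Av+Bv(t-\tau)=0$, where
\[
B=\la hu_\la,\qquad A=L-\la m+B,\qquad b:=\max_{\overline\Om}\la hu_\la .
\]
Since $Au_\la=0$ and $u_\la>0$, the self-adjoint operator $A$ is nonnegative and its kernel is spanned by $u_\la$. Let $\Pi$ be the orthogonal projection onto this kernel. The operator $A+B$ is positive definite.

A number $\mu$ is an eigenvalue for the delay $\tau$ if
\begin{equation}\label{char}
(A+\mu+zB)\psi=0
\end{equation}
has a solution $\psi\ne0$ with $z=e^{-\mu\tau}$. The steady state is locally asymptotically stable if all eigenvalues have negative real part, and unstable if one has positive real part \cite{Wu}. We call $(\nu,\theta)\in(0,\infty)\times[0,2\pi)$ a \emph{critical pair} if \eqref{char} has a solution $\psi\neq0$ with $\mu=i\nu$ and $z=e^{-i\theta}$.

\begin{lemma}\label{Lloc}
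If $\mu=x+iy$ is an eigenvalue with $x\ge0$, then $|\mu|\le b$, $y\sin(\tau y)>0$ and $b\tau\ge1$. Every critical pair satisfies $\theta\in[\pi/2,\pi)$ and $\nu\le b\sin\theta$.
\end{lemma}
\begin{proof}
Let $\|\psi\|=1$, and put $a_\psi=\langle\psi,A\psi\rangle\ge0$ and $\beta_\psi=\langle\psi,B\psi\rangle\in(0,b]$. Eq.~\eqref{char} gives
\[
\mu+a_\psi+z\beta_\psi=0.
\]
For an eigenvalue with $x\ge0$, this excludes $y=0$. It also gives $|\mu|\le|\mu+a_\psi|\le b$ and $y=\beta_\psi e^{-\tau x}\sin(\tau y)$, which proves the first assertion. For a critical pair it gives $a_\psi=-\beta_\psi\cos\theta$ and $\nu=\beta_\psi\sin\theta$.
\end{proof}

For $\mu\in\C\setminus(-\infty,0]$, define the compact operator
\[
K(\mu)=(A+\mu)^{-1}B .
\]
Then $(\nu,\theta)$ is critical if and only if $-e^{i\theta}$ is an eigenvalue of $K(i\nu)$. The function $\mu K(\mu)$ extends holomorphically to $\mu=0$, and
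\begin{equation}\label{K}
\|\mu K(\mu)\|\le b\quad(\re\mu\ge0),\qquad \lim_{\mu\to0}\mu K(\mu)=\Pi B .
\end{equation}
The tensor product in the next proof is borrowed from the matrix pencil method for finite-dimensional delay systems \cite{CGN}.

\begin{lemma}\label{Lfin}
There are only finitely many critical pairs.
\end{lemma}
\begin{proof}
Let $\Sigma\subset(0,b]$ be the set of first coordinates of critical pairs. Since $K(i\nu)$ is compact, each $\nu$ belongs to finitely many pairs. So it suffices to prove that $\Sigma$ is finite.

If $K(i\nu)\psi=\kappa\psi$ with $|\kappa|=1$, then $\psi\otimes\bar\psi$ is a fixed vector of $K(i\nu)\otimes K(-i\nu)$ in $Y\otimes Y$. This compact operator is holomorphic in $\nu$ for $\re\nu>0$, and its norm is less than one for real $\nu>b$. By the analytic Fredholm theorem, $\Sigma$ has no accumulation point in $(0,\infty)$.

Suppose that there are critical pairs $(\nu_k,\theta_k)$ with $\nu_k\to0$. The compact operator $R(\mu)=(A+B+\mu)^{-1}B$ is holomorphic near $\mu=0$. For $z\neq1$, Eq.~\eqref{char} says that $\eta=1/(1-z)$ is an eigenvalue of $R(\mu)$, and $|z|=1$ is equivalent to $\re\eta=1/2$. Along a subsequence, $1/(1-e^{-i\theta_k})$ converges to a nonzero eigenvalue $\eta_0$ of $R(0)$.

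For small $\nu\ge0$, the eigenvalues of $R(i\nu)$ near $\eta_0$ are given by finitely many convergent power series in $\nu^{1/q}$, for some integer $q\ge1$ \cite[Chapters II and VII]{Ka}. One of these series has real part $1/2$ at infinitely many $\nu_k$, and hence for all small $\nu>0$. Thus $\Sigma$ contains an interval, which contradicts the previous paragraph.
\end{proof}

Denote the critical pairs by $(\nu_j,\theta_j)$. Purely imaginary eigenvalues occur exactly at the delays
\[
\tau_{j,n}=\frac{\theta_j+2n\pi}{\nu_j}\ge\frac{\pi}{2b},\qquad n=0,1,2,\dots
\]
These eigenvalues need not be simple or cross the axis transversally, so we attach an index to each pair.

By Weyl's law, $K(\mu)$ belongs to the Schatten class of order $N$. Hence the regularized determinant
\[
F(\mu,z)={\det}_N(I+zK(\mu))
\]
is holomorphic on $(\C\setminus(-\infty,0])\times\C$. Its zeros in $z$ are the numbers $-1/\kappa$, where $\kappa$ runs over the nonzero eigenvalues of $K(\mu)$ with algebraic multiplicity \cite[Chapter 9]{Si}. Put $f(\nu,\theta)=F(i\nu,e^{-i\theta})$. Let $\gamma_j$ be the winding number of $f$ along a small positively oriented circle around $(\nu_j,\theta_j)$ in the $(\nu,\theta)$-plane.

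\begin{lemma}\label{Lsum}
For $\nu\in(0,\infty)\setminus\Sigma$, the number $\mathcal N(\nu)$ of eigenvalues of $K(i\nu)$ outside the unit circle equals $\sum_{\nu_j>\nu}\gamma_j$. Moreover,
\[
\Gamma:=\sum_j\gamma_j\ge1 .
\]
In particular, critical pairs exist.
\end{lemma}
\begin{proof}
By the argument principle, $f(\nu,\cdot)$ has winding number $-\mathcal N(\nu)$ on $[0,2\pi]$. Take $\nu'>b$, so that $\mathcal N(\nu')=0$ by \eqref{K}. On the boundary of $[\nu,\nu']\times[0,2\pi]$, the contributions of the sides $\theta=0$ and $\theta=2\pi$ cancel. The winding number of $f$ along this boundary is therefore $\mathcal N(\nu)$, which proves the formula.

The operator $\Pi B$ has the isolated eigenvalue $\langle u_\la,Bu_\la\rangle/\|u_\la\|^2>0$. By \eqref{K}, $\rho(K(i\nu))\to\infty$ as $\nu\to0^+$. Hence $\Gamma=\mathcal N(0^+)\ge1$.
\end{proof}

By Lemma \ref{Lloc}, every eigenvalue in the open right half-plane, or its conjugate, lies in one of the half-strips
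\[
S_n(\tau)=\{\mu:\ \re\mu>0,\ 2n\pi<\tau\im\mu<(2n+1)\pi\},\qquad n\ge0.
\]
Let $Z_n(\tau)$ be the number of zeros of $F(\mu,e^{-\mu\tau})$ in $S_n(\tau)$, counted with multiplicity.

\begin{lemma}\label{Lcount}
As $\tau$ increases through $\tau_{j,n}$, the number of zeros near $i\nu_j$ with positive real part changes by $\gamma_j$. If $\tau\ne\tau_{j,n}$ for all $j$, then
\begin{equation}\label{count}
Z_n(\tau)=\sum_{j:\ \tau_{j,n}<\tau}\gamma_j .
\end{equation}
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ so that, for $\tau=\tau_{j,n}$, the only zero in the square
\[
Q=\{0\le\re\mu\le\epsilon,\ |\im\mu-\nu_j|\le\epsilon\}
\]
is $i\nu_j$. Let $\tau'<\tau_{j,n}<\tau''$ be close to $\tau_{j,n}$. On $\partial Q\times[\tau',\tau'']$, the function $F(\mu,e^{-\mu\tau})$ vanishes only at $(i\nu_j,\tau_{j,n})$.

By the argument principle, the number of zeros in $Q$ at $\tau''$ minus the number at $\tau'$ is the winding number of $f(\nu,\nu\tau)$ along the positively oriented boundary of $[\nu_j-\epsilon,\nu_j+\epsilon]\times[\tau',\tau'']$. The map $(\nu,\tau)\mapsto(\nu,\nu\tau)$ preserves orientation, so this number is $\gamma_j$.

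By Lemma \ref{Lloc}, $Z_n(\tau)=0$ for $\tau<1/b$, the zeros in $S_n(\tau)$ are bounded, and no eigenvalue lies on a horizontal side of $S_n(\tau)$. Since $A+B$ is invertible, the zeros also stay away from $0$, locally uniformly in $\tau$. Thus $Z_n$ changes only at the values $\tau_{j,n}$, and \eqref{count} follows.
\end{proof}

A spectral gap forces all crossings to have the same direction.

\begin{lemma}\label{Lgap}
Assume that $\sigma_2\ge3b$. Then, for $\tau$ near $\tau_{j,n}$, there is exactly one eigenvalue $\mu(\tau)$ near $i\nu_j$, and $\re\mu'(\tau_{j,n})>0$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_j$, $z=e^{-i\theta_j}$ and $\tau=\tau_{j,n}$. Let $\psi$ be a unit solution of \eqref{char} with $\mu=i\nu$, and let $\chi=\psi-\Pi\psi$. Since $A\ge L-\la m$, the second eigenvalue of $A$ is at least $3b$. Hence $a_\psi=\langle\chi,A\chi\rangle\ge3b\|\chi\|^2$. Pairing \eqref{char} with $\chi$ and taking real parts, we get
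\[
a_\psi\le|\langle\chi,B\psi\rangle|\le\sqrt{b\beta_\psi}\,\|\chi\|\le\sqrt{a_\psi\beta_\psi/3}.
\]
It follows that $a_\psi\le\beta_\psi/3$, $\|\chi\|^2\le1/9$ and $\nu=(\beta_\psi^2-a_\psi^2)^{1/2}\ge\sqrt8\,\beta_\psi/3$.

In particular, no nonzero solution is orthogonal to $u_\la$. So the kernel of $A+i\nu+zB$ is spanned by $\psi$, and that of its adjoint by $\bar\psi$. The number $q=\langle\bar\psi,\psi\rangle$ satisfies $|q|\ge1-2\|\chi\|^2\ge7/9$, and $|\langle\bar\psi,A\psi\rangle|\le a_\psi$. Therefore
\[
\zeta:=i\nu+\frac{\langle\bar\psi,A\psi\rangle}{q}\qquad\text{satisfies}\qquad
\im\zeta\ge\Big(\frac{\sqrt8}{3}-\frac37\Big)\beta_\psi>0 .
\]
By \eqref{char}, $z\langle\bar\psi,B\psi\rangle=-q\zeta$. The Lyapunov--Schmidt reduction of the eigenvalue problem is thus a scalar analytic equation whose derivatives in $\mu$ and $\tau$ are $q(1+\tau\zeta)\neq0$ and $i\nu q\zeta$. The implicit function theorem gives $\mu(\tau)$, with
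\[
\re\mu'=\re\frac{-i\nu\zeta}{1+\tau\zeta}=\frac{\nu\im\zeta}{|1+\tau\zeta|^2}>0 .\qedhere
\]
\end{proof}

To produce periodic solutions we use the $S^1$-equivariant global bifurcation theorem \cite{EGKW,GM,IV} in the following form.

\begin{lemma}\label{Ldeg}
Let $S^1$ act continuously by linear isometries on a real Banach space $E$, with isotypical components $E_0,E_1,\dots$, and let $O\subset\R^2$ be open and connected. Let $\Phi:E\times O\to E$ be equivariant and completely continuous. Assume that $\Phi(w,\xi)=M(\xi)w+o(\|w\|_E)$ locally uniformly in $\xi$, where $M(\xi)$ is linear and norm continuous in $\xi$. Assume also that $I-M(\xi)$ is invertible on $E_0$ for all $\xi$, and invertible on $E$ outside a closed discrete set $\Lambda\subset O$.

For $\xi\in\Lambda$, let $\ind\xi$ be the winding number of the loop of complex operators $(I-M)|_{E_1}$ along a small circle around $\xi$. If $\mathcal C$ is a compact connected component of
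\[
\mathcal S=\{(w,\xi):\ w=\Phi(w,\xi),\ w\ne0\}\cup(\{0\}\times\Lambda)
\]
containing no point with $w\in E_0\setminus\{0\}$, then $\sum_{(0,\xi)\in\mathcal C}\ind\xi=0$.
\end{lemma}

Let $X=C^1(\overline\Om)$ in the no-flux case, and let $X$ be the subspace of functions vanishing on $\partial\Om$ in the Dirichlet case. Take $E=C(\R/2\pi\mathbb Z,X)$, with the action by translation, and $\xi=(\omega,\theta)\in O=(0,\infty)\times\R$.

By the parabolic $L^q$ estimates, $G_\omega=(\omega\partial_s+A+1)^{-1}$ is compact from the continuous $2\pi$-periodic functions into $E$, and it is norm continuous in $\omega$. Define
\[
\Phi(w,\omega,\theta)=G_\omega\big[w-(B+\la hw)\,w(\cdot-\theta)\big].
\]
Its linear part is $M(\xi)w=G_\omega[w-Bw(\cdot-\theta)]$. This is norm continuous in $\xi$, because $G_\omega$ is compact and commutes with translations. A fixed point $w$ of $\Phi$ gives a classical periodic solution
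\begin{equation}\label{sol}
v=u_\la+w(\omega t)\quad\text{of \eqref{main} for each delay}\quad\tau=\frac{\theta+2n\pi}{\omega}.
\end{equation}

On $E_0$ we have $I-M=(A+1)^{-1}(A+B)$, which is invertible. On the $k$-th Fourier mode, $k\ge1$,
\[
I-M=(A+1+ik\omega)^{-1}(A+ik\omega)\,\big[I+e^{-ik\theta}K(ik\omega)\big],
\]
and the factor in front of the bracket is always invertible. Hence
\[
\Lambda=\{(\omega,\theta):\ k\omega=\nu_j,\ k\theta\in\theta_j+2\pi\mathbb Z\ \text{ for some }j\text{ and some }k\ge1\},
\]
which is closed and discrete in $O$.

The winding number of the bracket with $k=1$ is that of the product of its eigenvalues near $0$. By elliptic regularity these are the same in the complexification of $X$ as in $Y$. Thus, for $\xi\in\Lambda$ with $0\le\theta<2\pi$,
\begin{equation}\label{ind}
\ind\xi=\gamma_j\quad\text{if }\xi=(\nu_j,\theta_j),\qquad \ind\xi=0\quad\text{otherwise}.
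\end{equation}
We can now prove the main result.

\begin{theorem}\label{Tmain}
Assume $\mathbf{(A)}$ and let $\la>\la_*$. There is a critical pair $(\nu_\la,\theta_\la)\in(0,b]\times[\pi/2,\pi)$ such that the following hold with $\tau_n=(\theta_\la+2n\pi)/\nu_\la$.
\begin{enumerate}
\item[(i)] $u_\la$ is locally asymptotically stable for $\tau\in[0,\tau_0)$, except possibly at finitely many values, all of which are at least $\pi/(2b)$.
\item[(ii)] $u_\la$ is unstable for $\tau\in(\tau_0,\tau_0+\delta)$, for some $\delta>0$, and for every $\tau>\max_j\tau_{j,0}$. The number of eigenvalues with positive real part tends to infinity with $\tau$.
\item[(iii)] A Hopf bifurcation with frequency $\nu_\la$ occurs at every $\tau_n$, $n=0,1,2,\dots$
\item[(iv)] If $\sigma_2\ge3b$, then $u_\la$ is locally asymptotically stable for all $\tau<\tau_0$ and unstable for all $\tau>\tau_0$.
\end{enumerate}
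\end{theorem}
\begin{proof}
By Lemma \ref{Lsum}, some $\gamma_j$ is nonzero. Among such $j$, choose one for which $\tau_{j,0}$ is smallest, and put $(\nu_\la,\theta_\la)=(\nu_j,\theta_j)$.

(i) Let $\tau<\tau_0$ be different from all $\tau_{l,n}$; this excludes finitely many values. Then there is no purely imaginary eigenvalue, and all $Z_n(\tau)$ vanish by \eqref{count}.

(ii) Just before $\tau_0$ there is no zero with positive real part. By Lemma \ref{Lcount}, just after $\tau_0$ there are $\gamma_j\ne0$ such zeros near $i\nu_j$. Moreover, \eqref{count} gives $Z_n(\tau)=\Gamma\ge1$ whenever $\tau>\max_l\tau_{l,n}$. This proves the remaining claims.

(iii) By Lemma \ref{Ldeg} and \eqref{ind}, the component of $\mathcal S$ through $(0,\nu_j,\theta_j)$ is not a single point. Since $\Lambda$ is discrete, it contains points with $w\ne0$ converging to $(0,\nu_j,\theta_j)$. For these points, $u_\la+w$ is eventually positive, because $u_\la$ is interior to the positive cone of $X$. It is not stationary, by the uniqueness of $u_\la$. Now use \eqref{sol}.

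(iv) By Lemmas \ref{Lcount} and \ref{Lgap}, every $\gamma_l$ is positive. Hence $\tau_0$ is the smallest of the $\tau_{l,n}$, and there are no exceptions in (i). By \eqref{count}, $Z_0(\tau)\ge1$ for all $\tau>\tau_0$ other than the $\tau_{l,0}$. This also holds at those values, since by Lemma \ref{Lgap} no zero reaches the axis from the right as $\tau$ increases.
\end{proof}

As $\la\downarrow\la_*$, we have $b\to0$, while $\sigma_2$ has a positive limit. So (iii) and (iv) recover the stability and bifurcation statements of \cite{CLW}. We turn to the other end of the parameter range.

\begin{theorem}\label{Tsmall}
Assume $\mathbf{(A)}$ and fix $\alpha$. For every $n\ge0$,
\[
\lim_{\la\to\infty}\la\tau_n=\frac{\pi/2+2n\pi}{\max_{\overline\Om}m}.
\]
\end{theorem}
\begin{proof}
Put $g=-\sigma_1>0$ and $\bar m=\max m$. The principal eigenfunction $\varphi$ of $L-\la m=A-B$ satisfies $K(g)\varphi=\varphi$. Hence $\rho(K(g))\ge1$, and $g\le b$ by \eqref{K}. Test functions supported where $m$ is close to $\bar m$ show that $\liminf g/\la\ge\bar m$.

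Given $\epsilon>0$, choose $\bar u\in C^2(\overline\Om)$ with $\partial_n\bar u=0$ and $\bar m+\epsilon\le h\bar u\le\bar m+2\epsilon$. For large $\la$ this is a stationary supersolution under either boundary condition, so $u_\la\le\bar u$. Therefore
\begin{equation}\label{gb}
g/\la\to\bar m,\qquad b/\la\to\bar m .
\end{equation}

Let $\nu^*=\sup\{\nu>0:\rho(K(i\nu))>1\}\in(0,b]$. Then $\mathcal N$ vanishes to the right of $\nu^*$ and is positive just to its left. By Lemma \ref{Lsum}, some critical pair $(\nu^*,\theta^*)$ has nonzero index. Hence $\tau_0\le\theta^*/\nu^*$.

By Vesentini's theorem \cite{Ve}, the logarithm of the spectral radius of a holomorphic operator function is subharmonic. We apply this to
\[
H(\mu)=\log\rho\big(\mu K(\mu)/b\big).
\]
By \eqref{K}, $H\le0$ on the closed right half-plane. Also $H(g)\ge\log(g/b)$, and $H(\pm iy)\le\log(y/b)$ for $y>\nu^*$. Comparison with the Poisson integral at the point $g$ gives
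\[
\log\frac bg\ \ge\ \frac2\pi\int_{\nu^*}^b\frac{g}{g^2+y^2}\log\frac by\,dy\ \ge\ \frac{g}{2\pi b}\Big(1-\frac{\nu^*}{b}\Big)^2 .
\]
In the last step we used $g^2+y^2\le2b^2$ and $\log(b/y)\ge1-y/b$.

By \eqref{gb}, $\nu^*/b\to1$, and then $\theta^*\to\pi/2$ by Lemma \ref{Lloc}. Thus $\limsup b\theta_\la/\nu_\la\le\pi/2$. Since $\theta_\la\ge\pi/2$ and $\nu_\la\le b$, we obtain $\theta_\la\to\pi/2$ and $\nu_\la/b\to1$. The result follows from \eqref{gb}.
\end{proof}

For model \eqref{orig} with $a=0$, this says that the first bifurcation value of $r$ tends to $\pi/(2\max m)$ as $d\to0$. This is the Hutchinson threshold at the best location in the habitat. No condition on the set of maxima of $m$ is needed.

\section{The global continuation of the Hopf bifurcation}

In this section we follow the branches of $\mathcal S$ away from $u_\la$, still with $\la>\la_*$. The first lemma adapts two classical tools: the exclusion of the period $2\tau$ for Wright's equation (see \cite{CM}) and Yorke's lower bound for periods \cite{Yo}.

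\begin{lemma}\label{Lper}
Let $v$ be a positive solution of \eqref{main} with period $p$ and with any $\tau\in\R$.
\begin{enumerate}
\item[(a)] $\la\max(hv)\ge-\sigma_1>0$.
\item[(b)] If $2\tau\in p\mathbb Z$, then $v=u_\la$.
\item[(c)] If $v\ne u_\la$, then $2\pi/p\le\la(\|m\|_\infty+2\max(hv))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Pair \eqref{main} with the positive principal eigenfunction of $L-\la m$ and integrate over a period.

(b) The function $\zeta(t)=v(t)-v(t-\tau)$ solves $\zeta_t+(L-\la m)\zeta=0$, since the quadratic terms cancel. It is periodic with zero time average. Its coefficients in an eigenbasis of $L-\la m$ are multiples of $e^{-\sigma_it}$, so they all vanish. Hence $v$ is a positive periodic solution of the equation without delay, and $v=u_\la$.

(c) Choose $t_0$ such that $\zeta(t)=v(t+t_0)-v(t)$ is not identically zero. Then
\[
\zeta_t+L\zeta=\la[m-hv(t+t_0-\tau)]\zeta-\la hv\,\zeta(t-\tau).
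\]
Pair this with $\zeta_t$ and integrate over a period; the term containing $L$ disappears. In the norm of $L^2(0,p;Y)$ we obtain $\|\zeta_t\|\le\la(\|m\|_\infty+2\max(hv))\|\zeta\|$. Since $\zeta$ has zero time average, Wirtinger's inequality finishes the proof.
\end{proof}

Luckhaus \cite{Lu} proved that solutions of \eqref{BH} on an interval remain bounded, and Friesecke \cite{Fr} showed that this can fail in higher dimensions. We need a bound for \eqref{main} that is uniform over periodic solutions and delays.

\begin{lemma}\label{Lbound}
Assume that $N=1$ or $\sigma_1+\sigma_2>0$. For each $p_1>0$, the positive periodic solutions of \eqref{main} with period at most $p_1$ and delay in $[0,p_1]$ are uniformly bounded.
\end{lemma}
\begin{proof}
Suppose that $v_k$ are such solutions, with delays $\tau_k$, and that $M_k=\max v_k\to\infty$. Put $w_k=v_k/M_k$ and $\kappa=\la\max m$. Then
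\begin{equation}\label{sub}
0\le w_k\le1,\qquad \partial_tw_k+Lw_k\le\la mw_k\le\kappa w_k .
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{seg}
\sup_{x,t}\ \min\{w_k(x,t),\,w_k(x,t-\tau_k)\}\to0 .
\end{equation}
Otherwise, along a subsequence, both values exceed some $\epsilon>0$ at points $(x_k,t_k)$. Put
\[
W_k^i(y,s)=w_k(x_k+M_k^{-1/2}y,\ t_k-i\tau_k+M_k^{-1}s),\qquad i=0,1,2 .
\]
For $i=0,1$, these functions satisfy
\[
(\partial_s-\Delta-\alpha M_k^{-1/2}\nabla m\cdot\nabla)W_k^i=\la(M_k^{-1}m-hW_k^{i+1})W_k^i ,
\]
and the right-hand side is uniformly bounded. By the parabolic $L^q$ estimates, a further subsequence converges locally uniformly to functions $W^0,W^1$ with values in $[0,1]$. They are defined for all $s\in\R$, on $\R^N$ or on a half-space with the limiting boundary condition. They satisfy $W^i(0,0)\ge\epsilon$ and
\[
(\partial_s-\Delta)W^0=-cW^0W^1,\qquad(\partial_s-\Delta)W^1\le0,
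\]
with a constant $c>0$.

The Dirichlet half-space case is impossible, since there a bounded subsolution of the heat equation defined for all times is nonpositive. In the Neumann case we reflect evenly. So we may work on $\R^N$.

Let $G_T$ be the heat kernel and $\ell_i=\sup W^i\ge\epsilon$. For any $(y_1,s_1)$ and large $T$,
\[
W^i(y_1,s_1)\le\int G_{T+s_1}(y-y_1)W^i(y,-T)\,dy ,
\]
and $\|G_{T+s_1}(\cdot-y_1)-G_T\|_{L^1}\to0$ as $T\to\infty$. Hence $\int G_TW^i(\cdot,-T)\,dy\to\ell_i$. Since $W^0W^1\ge\ell_1W^0+\ell_0W^1-\ell_0\ell_1$, it follows that
\[
\liminf_{T\to\infty}\int G_T\,(W^0W^1)(\cdot,-T)\,dy\ge\ell_0\ell_1>0 .
\]
But Duhamel's formula for $W^0(0,0)$ shows that the integral of this quantity over $T\in(0,\infty)$ is at most $1/c$. This contradiction proves \eqref{seg}.

\emph{Step 2: the case $\sigma_1+\sigma_2>0$.} The function $w_k$ attains the value $1$ in every time interval $[t+1,t+1+p_1]$. By \eqref{sub} and the boundedness of $e^{-L}:L^2\to L^\infty$, the norm $\|w_k(t)\|$ has a positive lower bound independent of $k$ and $t$.

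Let $e_1$ and $e_2$ be $w_k(t)$ and $w_k(t-\tau_k)$ normalized in $Y$. By \eqref{seg}, $|\langle e_1,e_2\rangle|\le\delta_k$ for all $t$, where $\delta_k\to0$. If $\varphi$ is the unit principal eigenfunction of $L-\la m$, then $\sum_i\langle\varphi,e_i\rangle^2\le1+\delta_k$. Therefore
\begin{align*}
\frac{d}{dt}\log\big(\|w_k(t)\|\,\|w_k(t-\tau_k)\|\big)&\le-\sum_{i=1}^2\langle e_i,(L-\la m)e_i\rangle\\
&\le-2\sigma_2+(\sigma_2-\sigma_1)(1+\delta_k).
\end{align*}
The last expression is negative for large $k$, which contradicts periodicity.

\emph{Step 3: the case $N=1$.} Fix $\epsilon\in(0,1)$. By \eqref{seg}, for large $k$ the set $\{w_k>\epsilon\}\subset\overline\Om\times\R$ is disjoint from its time translate by $\tau_k$. In particular $\tau_k>0$. Let $D$ be a component of this set containing a maximum point of $w_k$. It is relatively open, and hence path connected.

We use Hopf's chord theorem \cite{Ho}: if a plane continuum has a chord of length $l\tau$ in some direction, where $l$ is a positive integer, then it has a chord of length $\tau$ in that direction. Applied to paths in $D$, it shows that the time translates of $D$ by the integer multiples of $\tau_k$ are pairwise disjoint. Writing $\ell(t)$ for the measure of the section of $D$ at time $t$, we obtain
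\begin{equation}\label{area}
\int_\R\ell(t)\,dt\le\tau_k|\Om|\le p_1|\Om| .
\end{equation}

The function $\zeta=(w_k-\epsilon)\mathbf 1_D$ satisfies
\begin{equation}\label{zeta}
\zeta_t+L\zeta\le\kappa(\zeta+\epsilon)\mathbf 1_D
\end{equation}
in the weak sense, with the same boundary condition. To see this, apply to $w_k-\epsilon$ on $D$ smooth convex approximations of the positive part that vanish near $(-\infty,0]$, and use \eqref{sub}.

Below, $C$ denotes constants independent of $k$ and $\epsilon$. Testing \eqref{zeta} with $\zeta$ gives
\[
\frac12\frac{d}{dt}\|\zeta\|^2+\|\zeta_x\|^2\le C\ell(t)\big(\|\zeta\|_\infty^2+\epsilon^2\big).
\]
Since $\|\zeta\|_\infty^2\le C(\|\zeta\|\|\zeta_x\|+\|\zeta\|^2)$ and $\ell\le|\Om|$, Young's inequality yields
\[
\frac{d}{dt}\|\zeta\|^2\le C\ell(t)\big(\|\zeta\|^2+\epsilon^2\big).
\]
Also $\|\zeta\|^2\le C\ell$, so $\liminf_{t\to-\infty}\|\zeta(t)\|=0$ by \eqref{area}. Gronwall's inequality and \eqref{area} now give $\|\zeta(t)\|\le C\epsilon$ for all $t$. Finally, by \eqref{zeta},
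\[
\zeta(t)\le e^{\kappa}e^{-L}\zeta(t-1)+(e^\kappa-1)\epsilon\le C\epsilon .
\]
As $\max\zeta=1-\epsilon$, this is impossible for small $\epsilon$.
\end{proof}

We combine these estimates with the well-known reappearance of a periodic solution at infinitely many delays, expressed by \eqref{sol}; see \cite{YP}.

\begin{theorem}\label{Tglobal}
Assume $\mathbf{(A)}$ and let $\la>\la_*$.
\begin{enumerate}
\item[(i)] If $N=1$ or $\sigma_1+\sigma_2>0$, then \eqref{main} has a nonconstant positive periodic solution for every sufficiently large $\tau$. It also has one for every $\tau>\max_j\tau_{j,1}$ that is not one of the values $\tau_{j,n}$.
\item[(ii)] In all cases, either such a solution exists for every sufficiently large $\tau$, or there is an unbounded family of positive periodic solutions with a common period $2\pi/\nu_j$ and with delays in $(0,\pi/\nu_j)$.
\end{enumerate}
\end{theorem}
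\begin{proof}
Let $\mathcal C_j$ be the component of the closed set $\mathcal S$ through $(0,\nu_j,\theta_j)$. Consider the points of $\mathcal C_j$ at which $u_\la+w$ is interior to the positive cone of $E$. They form a nonempty relatively open set. This set is also closed. Indeed, a limit point gives a nonnegative periodic solution, which is nonzero by Lemma \ref{Lper}(a), so the strong maximum principle and Hopf's lemma apply.

Thus all solutions on $\mathcal C_j$ are positive, and those with $w\ne0$ are not stationary. By Lemma \ref{Lper}(b), and since $\Lambda$ misses the lines $\theta\in\pi\mathbb Z$, the component $\mathcal C_j$ misses these lines too. Hence $0<\theta<\pi$ on $\mathcal C_j$.

If all the $\mathcal C_j$ were compact, Lemma \ref{Ldeg} and \eqref{ind} would give $\Gamma=0$, contrary to Lemma \ref{Lsum}. Let $\mathcal C=\mathcal C_j$ be noncompact. Suppose that on $\mathcal C$ we had both $\inf\omega>0$ and $\sup\|w\|_\infty<\infty$. Then $\omega$ would be bounded above by Lemma \ref{Lper}(c), and the equation $w=\Phi(w,\omega,\theta)$ would make $\mathcal C$ compact. Therefore
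\begin{equation}\label{alt}
\inf_{\mathcal C}\omega=0\qquad\text{or}\qquad\sup_{\mathcal C}\|w\|_\infty=\infty .
\end{equation}

If $\omega$ is constant on $\mathcal C$, then \eqref{alt} gives the second alternative in (ii). Otherwise $\omega$ takes two values $\omega_1<\omega_2$. For large $\tau$, the range of the continuous function $\omega\tau-\theta$ on $\mathcal C$ then contains $[\omega_1\tau,\omega_2\tau-\pi]$. Each multiple $2n\pi$ in this interval gives a different point of $\mathcal C$ with $\tau=(\theta+2n\pi)/\omega$ and $\omega\in[\omega_1,\omega_2]$. The number of these points tends to infinity with $\tau$, while $\Lambda\cap([\omega_1,\omega_2]\times[0,\pi])$ is finite. So one of them has $w\neq0$, and (ii) follows from \eqref{sol}.

Under the hypothesis of (i), Lemma \ref{Lbound} and \eqref{alt} force $\inf_{\mathcal C}\omega=0$. Thus $\omega$ is not constant, which gives the first claim. Moreover, $(\theta+2\pi)/\omega$ takes every value greater than $\tau_{j,1}$ on $\mathcal C$. At a point with $w=0$ we have $(\omega,\theta)\in\Lambda$, so the value there is one of the $\tau_{l,n}$. This proves the second claim.
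\end{proof}

In particular, on an interval the Dirichlet problem \eqref{BH} has positive periodic solutions for all large delays, for every $\la$ above the principal eigenvalue. For $N\ge2$ and $\sigma_1+\sigma_2\le0$, we have not been able to exclude the second alternative in (ii).

\section{An example with stability switches}

We now show that the conclusion of Theorem \ref{Tmain}(iv) can fail without its hypothesis. We first find a two-patch system that regains stability, and then approximate it by \eqref{orig}. A reduction to a matrix problem was used in a similar spirit by Lou and Xin \cite{LX}, for a nonlocal equation without delay.

\subsection{Two patches}

Let $c=299/400$ and $b_{1,2}=1\pm\sqrt{1-c}$, so that $b_1+b_2=2$ and $b_1b_2=c$. Put
\[
A_0=\frac12\begin{pmatrix}b_1&-\sqrt c\\-\sqrt c&b_2\end{pmatrix},\qquad
B_0=\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix}.
\]
The matrix $A_0$ is the orthogonal projection with kernel spanned by $(\sqrt{b_2},\sqrt{b_1})$, and
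\[
F_0(\mu,z):=\det(\mu+A_0+zB_0)=\mu^2+(1+2z)\mu+cz(z+1).
\]

\begin{lemma}\label{Lpatch}
The equation $F_0(\mu,e^{-\mu r})=0$ has a root with positive real part for $r=2.4$. All its roots have negative real part for $r=2.65$.
\end{lemma}
\begin{proof}
Lemma \ref{Lloc} applies to $A_0$ and $B_0$. So there are no roots with $\re\mu\ge0$ for small $r$, and roots can enter or leave the right half-plane only at $\mu=\pm i\nu$, $\nu>0$. At a root $i\nu$, write $z=e^{-i\nu r}=-P-iS$, where $S>0$ and $P^2+S^2=1$. The imaginary and real parts of $F_0=0$ are
\[
(1-2P)(\nu-cS)=0,\qquad \nu^2-2S\nu=c(P^2-S^2-P).
\]
If $P=1/2$, then $\nu=\nu_\pm=\sqrt3/2\pm1/20$. If $\nu=cS$, then $P=(1-c)/c=101/299$ and $\nu=\sqrt{2c-1}$. The smallest corresponding delays are
\[
r_+=\frac{2\pi}{3\nu_+}\in(2.28,2.29),\qquad r_-=\frac{2\pi}{3\nu_-}\in(2.56,2.57),
\]
and
\[
r_3=\frac{\pi/2+\arcsin(101/299)}{\sqrt{2c-1}}>\frac{\pi/2+101/299}{\sqrt{0.495}}>2.71 .
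\]
All other critical delays exceed $2\pi$.

At $r_\pm$ we have $\partial_\mu F_0=2i(\nu-S)$ and $\partial_zF_0=2i(\nu-cS)$, where $S=\sqrt3/2$ and $\nu_\pm>cS$. Since $z$ is not real, $\partial_\mu F_0-rz\,\partial_zF_0\ne0$, so the roots are simple. Implicit differentiation gives
\[
\re\Big(\frac{d\mu}{dr}\Big)^{-1}=\re\frac{\partial_\mu F_0}{\mu z\,\partial_zF_0}=\frac{S(\nu-S)}{\nu(\nu-cS)} .
\]
This is positive at $r_+$ and negative at $r_-$. Hence the right half-plane contains one pair of roots for $r\in(r_+,r_-)$, and its closure contains no root for $r\in(r_-,r_3)$.
\end{proof}

\subsection{The reaction-diffusion model}

\begin{theorem}\label{Tswitch}
Let $\Om=(0,1)$ and $a=0$, with either boundary condition. There are $d>0$ and $m\in C^\infty[0,1]$ such that \eqref{orig} has a positive steady state which is unstable for $r=2.4$ and locally asymptotically stable for $r=2.65$.
\end{theorem}
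\begin{proof}
Split $\Om$ into $I_1=(0,x_0)$ and $I_2=(x_0,1)$ with $|I_1|/|I_2|=(b_2/b_1)^3$. Let $V\subset L^2(0,1)$ be the plane with orthonormal basis $|I_j|^{-1/2}\mathbf 1_{I_j}$, and let $u_\infty=b_1\mathbf 1_{I_1}+b_2\mathbf 1_{I_2}$. In this basis $u_\infty$ is proportional to $(\sqrt{b_2},\sqrt{b_1})$, and multiplication by $u_\infty$ acts on $V$ as $B_0$.

For large $k$, choose $u_k\in C^\infty[0,1]$ with the following properties:
\begin{itemize}
\item $0<u_k\le2$ in $(0,1)$, $u_k\to u_\infty$ almost everywhere, and $u_k\le1/k$ for $|x-x_0|\le1/k$;
\item on each $I_j$, $u_k$ is nondecreasing to the left of the midpoint $y_j$ and nonincreasing to its right;
\item near each endpoint of $\Om$, $u_k$ is affine and satisfies the boundary condition.
\end{itemize}
The operator $H_k=-\partial_x^2+u_k''/u_k$ has a smooth potential. Its kernel is spanned by $u_k$, and its quadratic form is
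\[
Q_k(\psi)=\int_0^1u_k^2\,|(\psi/u_k)'|^2\,dx .
\]

Write $\psi=u_kw$. For $x\in I_j$, the monotonicity of $u_k$ gives
\[
u_k(x)|w(x)-w(y_j)|\le\Big|\int_{y_j}^xu_k|w'|\Big|\le Q_k(\psi)^{1/2}.
\]
With $V_k=\operatorname{span}\{u_k\mathbf 1_{I_1},u_k\mathbf 1_{I_2}\}$, we deduce that
\begin{equation}\label{dist}
\operatorname{dist}(\psi,V_k)^2\le Q_k(\psi).
\end{equation}
Hence the third eigenvalue of $H_k$ is at least $1$.

Let $\chi_k$ rise linearly from $0$ to $1$ on $|x-x_0|\le1/k$ and be constant on either side. Then $Q_k(u_k\chi_k)\le1/(2k)$, and $u_k$ and $u_k\chi_k$ have linearly independent limits. So the second eigenvalue $\epsilon_k>0$ of $H_k$ tends to $0$. By \eqref{dist}, the corresponding real unit eigenfunction converges, up to sign, to a unit vector of $V$ orthogonal to $u_\infty$.

Now define
\[
d_k=1/\epsilon_k,\qquad m_k=u_k-d_ku_k''/u_k .
\]
Then $u_k$ is a positive steady state of \eqref{orig} with $d=d_k$ and $m=m_k$, and $m_k>0$ at a maximum point of $u_k$. The linearized equation is $v_t+d_kH_kv+u_kv(t-r)=0$. The first two eigenvalues of $d_kH_k$ are $0$ and $1$, and the others are at least $d_k\to\infty$. Therefore
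\[
R_k:=(d_kH_k+1)^{-1}\to R:=(A_0+1)^{-1}\Pi_V
\]
in operator norm, where $\Pi_V$ is the orthogonal projection onto $V$.

Multiplication by $u_k$ is self-adjoint and converges strongly to multiplication by $u_\infty$, and $R$ has finite rank. It follows that
\[
D_k(\mu):=I+R_k(\mu-1+e^{-\mu r}u_k)\ \to\ D(\mu):=I+R(\mu-1+e^{-\mu r}u_\infty)
\]
in norm, locally uniformly in $\mu\in\C$. The eigenvalues of the linearized equation are the points where $D_k$ is not invertible. The operator $D(\mu)$ is the identity on $V^\perp$, and it is invertible on $V$ exactly when $F_0(\mu,e^{-\mu r})\ne0$.

Let $r=2.65$. As in Lemma \ref{Lloc}, any eigenvalue with $\re\mu\ge0$ satisfies $|\mu|\le2$. By Lemma \ref{Lpatch}, $D$ is invertible on this compact half-disc. So is $D_k$ for large $k$, and $u_k$ is locally asymptotically stable.

Let $r=2.4$. Choose a small closed disc in the open right half-plane, centered at a root $\mu_0$ given by Lemma \ref{Lpatch}, such that $D$ is invertible on its boundary. Suppose that $D_k$ were invertible on the whole disc for infinitely many $k$. By the maximum principle, $\|D_k(\mu_0)^{-1}\|$ would be bounded along these $k$, and $D(\mu_0)$ would be invertible. This is false, so $u_k$ is unstable for large $k$.
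\end{proof}

By Theorem \ref{Tmain}, the steady state in this example is also stable for small delays and unstable for large ones. Its stability therefore changes at least three times.

\end{document}
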